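\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Loss}{\mathcal{L}_n}
\newcommand{\bs}{\beta^*}
\newcommand{\bt}{\widetilde{\beta}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Regularized $M$-estimators with Nonconvexity:\\ Sharp Thresholds for Local Optima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when \emph{all} stationary points of a nonconvex regularized $M$-estimator are statistically accurate. The standard guarantee requires the restricted curvature of the loss to dominate the concavity of the penalty, and the target to have $\ell_1$-norm $O(\sqrt{n/\log p})$. We replace these hypotheses by two weaker inequalities, show that both are essentially necessary, and obtain an error bound whose constant is attained. In linear regression, every stationary point then achieves the minimax rate, which improves to the oracle rate for strong signals. We also prove that the $\ell_1$ side constraint cannot be dropped, and we locate the exact radius at which it stops working. For SCAD and MCP with an isotropic Gaussian design, all stationary points are consistent below an explicit critical radius, and an inconsistent local minimum exists above it.
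\end{abstract}

\section{Introduction}

Concave regularizers such as SCAD (Fan and Li, 2001) and MCP (Zhang, 2010) remove the bias of the Lasso, but the resulting objective is nonconvex, and practical algorithms promise only a stationary point. Loh and Wainwright (2015) showed that this is often enough. Their main theorem concerns a loss with restricted curvature $\alpha$, a penalty with concavity at most $\mu$, and a side constraint $\|\beta\|_1\le R$. It places every stationary point within $\ell_2$-distance $6\lambda\sqrt{k}/(4\alpha-3\mu)$ of a $k$-sparse target $\bs$, provided that
\[
\tfrac34\mu<\alpha \qquad\text{and}\qquad \|\bs\|_1\le R\precsim \sqrt{n/\log p}.
\]
The first proviso excludes the default SCAD and MCP parameters for many correlated designs. Loh and Wainwright noted that $\frac34$ can be lowered toward $\frac12$, and they observed in simulations that mild violations are harmless while severe ones are not. The second proviso excludes very strong signals, although these are where a concave penalty helps most.

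Other results keep a condition of the first kind, or apply only to some of the stationary points. Loh and Wainwright (2017) proved uniqueness and support recovery when $\mu<\alpha$, under a similar restriction on $R$. Elsener and van de Geer (2018) obtained sharp oracle inequalities for stationary points when the penalty is a norm. Zhang and Zhang (2012) and Wang, Kim and Li (2013) treated local solutions that are assumed to be sparse. For least squares, Feng and Zhang (2019) dispensed with the side constraint and obtained sharp, signal-adaptive rates. Their results cover the solutions connected to the origin, with the concavity bounded by a restricted eigenvalue.

In this paper we find the boundary of the regime in which all stationary points are accurate. The penalty enters through its slope $\lambda$ and the \emph{effective threshold} $\lambda_\alpha=\inf_{t>0}\{\alpha t+\rho_\lambda'(t)\}$. The constraint enters through its \emph{slack} $r=R-\|\bs\|_1$. Let $\epsilon$ be the noise level and let $\tau$ be the tolerance in the restricted strong convexity condition, typically of order $(\log p)/n$. Theorem~\ref{T1} bounds the error of every stationary point whenever
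\[
4\tau k<\alpha\qquad\text{and}\qquad \epsilon+\tau r<\lambda_\alpha .
\]
The concavity of the penalty may be infinite, and $\|\bs\|_1$ is unrestricted. Theorem~\ref{T3} shows that the first inequality is necessary, and that the second is necessary up to a factor $1+\tau/\alpha$. Theorem~\ref{T2} extends rates of the type proved by Feng and Zhang to all stationary points.

These worst-case results leave open whether the side constraint is needed in a typical problem. We settle this for the standard Gaussian linear model with SCAD or MCP. Theorem~\ref{T4} exhibits a sharp phase transition at the slack
\[
r^*=\kappa^*\sigma\sqrt{\frac{n}{2\log(p/n)}},
\]
where $\kappa^*$ is determined by an explicit scalar equation. Below $r^*$, all stationary points are consistent. Above $r^*$, and in particular without a side constraint, there is a local minimum whose error is of the order of the noise standard deviation $\sigma$. To our knowledge, even the order of this threshold had not been established.

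Several ingredients come from earlier work. The difference $\lambda-\lambda_\alpha$ is the nonconvexity measure $\theta(0+,\alpha)$ that Zhang and Zhang (2012) use to compare sparse local solutions. Splitting the noise at level $\sqrt{2\log(p/k)/n}$ follows Sun and Zhang (2013) and Bellec, Lecu\'e and Tsybakov (2018). The first half of Theorem~\ref{T4} is a first-moment count of stationary points, in the spirit of the Kac--Rice computations of Maillard, Ben Arous and Biroli (2020) and Montanari and Saeed (2026) in the proportional regime. The second half uses a truncated second moment, as for sparse regression codes (Venkataramanan, Tatikonda and Barron, 2019) and binary regression (Gamarnik and Zadik, 2022). It is combined with the concentration device of Frieze (1990).

Section 2 describes the setting. Section 3 contains the deterministic theory and its consequences for linear regression, and Section 4 establishes the phase transition. Supporting proofs appear in the appendices.

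\medskip\noindent\textbf{Notation:} We write $\mathbb{B}_1(R)$ for the $\ell_1$-ball of radius $R$, $\one_T$ for the indicator vector of a set $T$, and $X_T$ for the columns of $X$ indexed by $T$. On $\R^n$ we use $\ip{x}{x'}_n=x^Tx'/n$ and $\|x\|_n^2=\ip{x}{x}_n$. The symbol $\precsim$ hides a constant factor, and ``w.h.p.'' means with probability tending to one.

\section{Problem Formulation}

\subsection{Background}

Let $\Loss$ be a differentiable, possibly nonconvex loss. The target $\bs\in\R^p$ has support $S$ of size $k$. We study the program
\begin{equation}\label{prog}
\min_{\beta\in\mathcal{C}}\Big\{\Loss(\beta)+\sum_{j=1}^p\rho_\lambda(\beta_j)\Big\},
\end{equation}
where $\mathcal{C}$ is convex and $\bs\in\mathcal{C}\subseteq\mathbb{B}_1(R)$. The slack is $r:=R-\|\bs\|_1\ge0$.

\subsection{Nonconvex Regularizers}

\begin{assumption}\label{A1}
The function $\rho_\lambda$ is even, $\lambda$-Lipschitz and nondecreasing on $[0,\infty)$, with $\rho_\lambda(0)=0$.
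\end{assumption}

This assumption is in force throughout. Let $\partial\rho_\lambda$ be the Clarke subdifferential, and put $\psi(t):=\min\partial\rho_\lambda(t)\ge0$ for $t>0$. Every $z\in\partial\rho_\lambda(t)$ satisfies $|z|\le\lambda$, and $zt\ge|t|\psi(|t|)$ if $t\neq0$. The effective threshold is
\[
\lambda_\alpha:=\inf_{t>0}\{\alpha t+\psi(t)\}.
\]
We call $\rho_\lambda$ \emph{$\mu$-weakly convex} if $\rho_\lambda(t)+\mu t^2/2$ is convex. If in addition $\rho_\lambda'(0+)=\lambda$, then $\psi(t)\ge(\lambda-\mu t)_+$, so $\lambda_\alpha\ge\lambda\min\{1,\alpha/\mu\}$. This covers every penalty in Assumption 1 of Loh and Wainwright (2015), whose $\lambda L$ is our $\lambda$. Three examples become constant beyond a point $\omega\lambda$:
\begin{itemize}
\item \textbf{SCAD:} $\psi(t)=\min\{\lambda,(a\lambda-t)_+/(a-1)\}$, with $\omega=a$ and $\mu=1/(a-1)$.
\item \textbf{MCP:} $\psi(t)=(\lambda-t/b)_+$, with $\omega=b$ and $\mu=1/b$.
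\item \textbf{Capped-$\ell_1$:} $\rho_\lambda(t)=\lambda\min\{|t|,\omega\lambda\}$, which is not weakly convex.
\end{itemize}
In all three cases,
\begin{equation}\label{flat}
\psi(t)\ge\lambda\Big(1-\frac{t}{\omega\lambda}\Big)_+\qquad\text{and}\qquad\lambda_\alpha=\lambda\min\{1,\omega\alpha\}.
\end{equation}

\subsection{Nonconvex Loss Functions and Restricted Strong Convexity}

We say that $\Loss$ satisfies restricted strong convexity (RSC) with parameters $\alpha>0$ and $\tau\ge0$ if
\begin{equation}\label{rsc}
\mathcal{E}(\Delta):=\ip{\nabla\Loss(\bs+\Delta)-\nabla\Loss(\bs)}{\Delta}\ge\alpha\|\Delta\|_2^2-\tau\|\Delta\|_1^2
\quad\text{whenever }\bs+\Delta\in\mathcal{C}.
\end{equation}
In the notation of Loh and Wainwright (2015), $\alpha=\alpha_1$ and $\tau=\tau_1(\log p)/n$. Their local form of the condition is discussed after Theorem~\ref{T1}.

\section{Statistical Guarantees and Consequences}

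A vector $\bt\in\mathcal{C}$ is a \emph{stationary point} of \eqref{prog} if there are $z_j\in\partial\rho_\lambda(\bt_j)$ such that
\begin{equation}\label{stat}
\ip{\nabla\Loss(\bt)+z}{\beta-\bt}\ge0\qquad\text{for all }\beta\in\mathcal{C}.
\end{equation}
Every local minimum is stationary. We write $\nu:=\bt-\bs$ and $\xi:=\nabla\Loss(\bs)$.

\subsection{Main Statistical Results}

\begin{theorem}\label{T1}
Suppose that \eqref{rsc} holds, that $\|\xi\|_\infty\le\epsilon$, and that
\begin{equation}\label{region}
4\tau k<\alpha\qquad\text{and}\qquad\epsilon+\tau r<\lambda_\alpha.
\end{equation}
Put $\bar\alpha=\alpha-4\tau k$, $\bar\lambda=\lambda+\epsilon+3\tau r$ and $\gamma=\min\{\frac12,\,1-\frac{\epsilon+\tau r}{\lambda_\alpha}\}$. Then every stationary point satisfies
\[
\|\nu\|_2\le\frac{1}{2\sqrt{\gamma(1-\gamma)}}\cdot\frac{\bar\lambda\sqrt k}{\bar\alpha}
\qquad\text{and}\qquad
\|\nu\|_1\le\Big(1+\frac{\bar\lambda}{4\gamma\lambda_\alpha}\Big)\frac{\bar\lambda k}{\bar\alpha}.
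\]
The same bounds hold, with no condition on $k$, if $\epsilon+2\tau R<\lambda_\alpha$ and we take $\bar\alpha=\alpha$, $\bar\lambda=\lambda+\epsilon+2\tau R$ and $\gamma=\min\{\frac12,\,1-\frac{\epsilon+2\tau R}{\lambda_\alpha}\}$.
\end{theorem}

When $\gamma=\frac12$, the $\ell_2$-bound is simply $\bar\lambda\sqrt k/\bar\alpha$. A large ratio $\mu/\alpha$ is therefore no obstruction, since it can be offset by enlarging $\lambda$ by the same factor. The radius may also depend on the data. If a pilot estimator $\widehat\beta$ has $\ell_1$-error at most $r_0$, then $R=\|\widehat\beta\|_1+r_0$ has slack in $[0,2r_0]$.

\medskip\noindent\textbf{Remark on local RSC:} For losses such as the logistic, \eqref{rsc} holds only for $\|\Delta\|_2\le1$, while $\mathcal{E}(\Delta)\ge\alpha_2\|\Delta\|_2-\tau'\|\Delta\|_1$ for $\|\Delta\|_2\ge1$. Our proofs use \eqref{rsc} only at $\Delta=\nu$. Theorem~\ref{T1} thus remains valid under either of the conditions
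\begin{equation}\label{local}
(\lambda+2\epsilon+2\tau')\sqrt k+(\epsilon+\tau')r<\alpha_2
\qquad\text{or}\qquad 2R(\lambda+\epsilon+\tau')<\alpha_2,
\end{equation}
each of which forces $\|\nu\|_2<1$ (see Section~\ref{proofs}).

The hypotheses of Theorem 1 of Loh and Wainwright (2015) imply the second condition in \eqref{local}, together with $\epsilon\le\lambda/4$, $2\tau R\le\lambda/8$ and $\lambda_\alpha\ge3\lambda/4$. Under those hypotheses we obtain $\|\nu\|_2\le\frac{11}{8}\lambda\sqrt k/\alpha$ and $\|\nu\|_1\le3\lambda k/\alpha$. Both bounds are smaller than theirs for every $\mu$.

\medskip
The next result separates the bias of the penalty from the noise. For a set $T$ and a level $\epsilon\ge0$, define
\[
\delta_{T,\epsilon}(\xi)^2:=\sum_{j\in T}\xi_j^2+\sum_{j\notin T}(|\xi_j|-\epsilon)_+^2 .
\]
For every $\Delta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{split}
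|\ip{\xi}{\Delta}|\le\epsilon\|\Delta_{T^c}\|_1+\delta_{T,\epsilon}(\xi)\|\Delta\|_2 .
\end{equation}
Let $B^2:=\sum_{j\in S}B_j^2$, where $B_j:=\sup\{|z|:z\in\partial\rho_\lambda(t),\ |t-\bs_j|\le2\lambda/\alpha\}$.

\begin{theorem}\label{T2}
Suppose that \eqref{rsc} holds with $18\tau k<\alpha$. Let $\epsilon\ge0$ be any number with $\epsilon+4\tau r\le\lambda_{\alpha/2}$. Then every stationary point satisfies
\[
\|\nu\|_2\le\frac{B+2\delta_{S,\epsilon}(\xi)}{\alpha-18\tau k}.
\]
\end{theorem}

Here $\epsilon$ need not dominate $\|\xi\|_\infty$. For the three penalties above, $B_j=0$ whenever $|\bs_j|>(\omega+2/\alpha)\lambda$. For a quadratic loss, we may also apply the theorem with the oracle estimator $\widehat\beta^o$ (the minimizer of $\Loss$ over $\R^S$) in place of $\bs$. Suppose $\widehat\beta^o$ is feasible, its entries on $S$ exceed $(\omega+2/\alpha)\lambda$ in magnitude, and $\|\nabla\Loss(\widehat\beta^o)\|_\infty\le\epsilon$. Then the bound vanishes, so $\widehat\beta^o$ is the \emph{only} stationary point. This does not require $\mu<\alpha$.

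\subsection{Sharpness}

Call a quadratic loss \emph{admissible} if it satisfies \eqref{rsc} on all of $\R^p$ and $\|\nabla\Loss(\bs)\|_\infty\le\epsilon$. The following converse is proved in Appendix~\ref{appA}.

\begin{theorem}\label{T3}
Let $\mathcal{C}=\mathbb{B}_1(R)$ and $\epsilon>0$.
\begin{enumerate}
\item[(a)] Suppose that $(\alpha+\tau)t+\psi(t)<\epsilon+\tau r$ for some $t\in(0,r]$, and that $p\ge k+r/t$. For every $k$-sparse $\bs$, some admissible loss has a stationary point with $\|\nu\|_1\ge r/2$ and $\|\nu\|_2^2\ge rt/2$. If $\rho_\lambda$ is weakly convex and constant near $t$, the loss can be taken strictly convex and the point a strict local minimum.
\item[(b)] Suppose that $\rho_\lambda'(0+)=\lambda$ and $4\tau k(p-k)>\alpha p$. For every $D>0$, there are a $k$-sparse $\bs$ and a strictly convex admissible loss that has a stationary point with $\|\nu\|_2\ge D$, even when $r=0$.
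\item[(c)] Suppose that $\rho_\lambda'(0+)=\lambda$ and $\tau=0$. There are a $k$-sparse $\bs$ and an admissible loss that has a stationary point with $\|\nu\|_2=(\lambda+\epsilon)\sqrt k/\alpha$.
\end{enumerate}
\end{theorem}

If $\epsilon\le\lambda_\alpha$, a value $t$ as in (a) exists as soon as $\epsilon+\tau r>\lambda_{\alpha+\tau}$. If $\epsilon>\lambda_\alpha$, one exists for all large $r$. The error in (a) does not shrink with $k$, and it is present even when $\bs=0$. Since $\lambda_{\alpha+\tau}\le(1+\tau/\alpha)\lambda_\alpha$, parts (a) and (b) identify \eqref{region} as the correct region for bounds that are uniform in $p$ and $\bs$. Part (c) shows that the $\ell_2$-bound of Theorem~\ref{T1} is attained when $\tau=0$ and $\gamma=\frac12$.

\subsection{Linear Regression}\label{linear}

Consider the model $y=X\bs+\sigma w$, where $w\sim N(0,I_n)$ is independent of $X$, with the loss $\Loss(\beta)=\frac12\|y-X\beta\|_n^2$. In this subsection, $\rho_\lambda$ is SCAD, MCP or capped-$\ell_1$. The proofs are in Appendix~\ref{appB}.

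\begin{corollary}\label{C1}
Let the rows of $X$ be i.i.d.\ $N(0,\Sigma)$, where $\Sigma$ has unit diagonal and $\Sigma\succeq\alpha_0I$ for a fixed $\alpha_0>0$. Suppose that $p\ge n\to\infty$, $k\ge1$ and $k\log(ep/k)/n\to0$. Take $\lambda=A_0\sigma\sqrt{2\log(p/k)/n}$ with a fixed $A_0>\max\{1,2/(\omega\alpha_0)\}$. For every $\eta>0$, there is $c>0$ such that if $r\le c\lambda n/\log(ep/n)$, then uniformly over stationary points,
\[
\|\nu\|_2\le(1+\eta)\frac{\lambda\sqrt{k_w}}{\alpha_0}+O_P\Big(\sigma\sqrt{\frac kn}\Big),
\qquad k_w:=\#\{j\in S:|\bs_j|\le(\omega+3/\alpha_0)\lambda\}.
\]
\end{corollary}

The squared error is thus of order $\sigma^2(k+k_w\log(p/k))/n$. When $\Sigma=I$ and $\omega\ge2$, we may take $A_0$ arbitrarily close to $1$. Every stationary point then comes within a factor arbitrarily close to $1$ of the minimax value $2\sigma^2k\log(p/k)/n$ (Su and Cand\`es, 2016; Guo et al., 2024).

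With $\lambda\asymp\epsilon$, condition \eqref{region} asks for $\omega\succsim1/\alpha$. Theorem~\ref{T3} shows that this is needed for the worst noise vector. For Gaussian noise, $\omega\succsim1/\sqrt\alpha$ is enough.

\begin{proposition}\label{P1}
Let $X$ be fixed, with $\max_j\|X_j\|_n\le1$. Suppose that \eqref{rsc} holds with $\alpha\le1$, and that $k\ge1$. Put $\epsilon_0=\sigma\sqrt{2\log(8p)/n}$, and suppose that
\[
\lambda\ge4\epsilon_0,\qquad\omega\lambda\ge12\epsilon_0/\sqrt\alpha,\qquad36\tau k\le\alpha,\qquad32\tau r\le\lambda_\alpha .
\]
Then with probability at least $1-1/p$, every stationary point satisfies $\|\nu\|_2\le10\lambda\sqrt k/\alpha$.
\end{proposition}

An example at the end of Appendix~\ref{appB} shows that the order $\epsilon_0/\sqrt\alpha$ cannot be improved.

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{proofs}

Taking $\beta=\bs$ in \eqref{stat} gives
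\begin{equation}\label{basic}
\mathcal{E}(\nu)+\ip{z}{\nu}+\ip{\xi}{\nu}\le0 .
\end{equation}
For $j\notin S$ we have $\nu_j=\bt_j$, so $z_j\nu_j\ge|\nu_j|\psi(|\nu_j|)$, where the right side is read as $0$ if $\nu_j=0$. Put $m_1=\|\nu_S\|_1$ and $m_2=\|\nu_{S^c}\|_1$. Since $\|\bs\|_1-m_1+m_2\le\|\bt\|_1\le R$, we have
\begin{equation}\label{cone}
m_2\le m_1+r .
\end{equation}
The slack enters only through \eqref{cone}. For a given stationary point, $r$ may therefore be replaced by any upper bound on $\|\nu\|_1$.

\medskip\noindent\textbf{Proof of Theorem~\ref{T1}:} Let $x=\|\nu_S\|_2$. Applying \eqref{cone} twice,
\[
\|\nu\|_1^2\le(m_1+m_2)(2m_1+r)\le4m_1^2+3rm_1+rm_2\le 4kx^2+3r\sqrt k\,x+rm_2 .
\]
Combining this with \eqref{rsc} and \eqref{basic} yields
\begin{equation}\label{master}
\bar\alpha x^2+\sum_{j\notin S}|\nu_j|\big(\alpha|\nu_j|+\psi(|\nu_j|)-\epsilon-\tau r\big)\le\bar\lambda\sqrt k\,x .
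\end{equation}
For every $t>0$, we have $\epsilon+\tau r\le(1-\gamma)\lambda_\alpha\le(1-\gamma)(\alpha t+\psi(t))$. Hence the $j$th summand is at least $\gamma\max\{\alpha\nu_j^2,\lambda_\alpha|\nu_j|\}$. The first term of this maximum gives
\[
\gamma\bar\alpha\|\nu\|_2^2\le\bar\lambda\sqrt k\,x-(1-\gamma)\bar\alpha x^2\le\frac{\bar\lambda^2k}{4(1-\gamma)\bar\alpha},
\]
which is the $\ell_2$-bound. The second term gives $\gamma\lambda_\alpha m_2\le\bar\lambda\sqrt k\,x-\bar\alpha x^2\le\bar\lambda^2k/(4\bar\alpha)$. It also gives $x\le\bar\lambda\sqrt k/\bar\alpha$, so $m_1\le\bar\lambda k/\bar\alpha$. Adding the bounds on $m_1$ and $m_2$ proves the $\ell_1$-bound.

For the last assertion, use $\|\nu\|_1^2\le2R\|\nu\|_1$ instead. This yields \eqref{master} with the new values of $\bar\alpha$ and $\bar\lambda$, and with $2\tau R$ in place of $\tau r$. The rest of the argument is unchanged. \qed

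\medskip
To verify the remark on local RSC, suppose that $\|\nu\|_2\ge1$. Then \eqref{basic} gives $\alpha_2\|\nu\|_2\le\lambda m_1+(\epsilon+\tau')\|\nu\|_1$. Bounding $\|\nu\|_1$ by $2m_1+r$ contradicts the first condition in \eqref{local}, and bounding it by $2R$ contradicts the second.

\medskip\noindent\textbf{Proof of Theorem~\ref{T2}:} We first claim that
\begin{equation}\label{l1sq}
\|\nu\|_1^2\le9k\|\nu\|_2^2+4rm_2 .
\end{equation}
This is clear if $m_2\le2m_1$. Otherwise \eqref{cone} gives $m_1<r$ and $m_2<2r$, so $\|\nu\|_1^2=m_1^2+m_2(2m_1+m_2)\le m_1^2+4rm_2$. Next,
\[
z_j\nu_j\ge\lambda_{\alpha/2}|\nu_j|-\frac\alpha2\nu_j^2\quad(j\notin S),\qquad
z_j\nu_j\ge-\frac{B_j^2}{2\alpha}-\frac\alpha2\nu_j^2\quad(j\in S).
\]
The first inequality follows from the definition of $\lambda_{\alpha/2}$. For the second, use $|z_j|\le\lambda$ when $|\nu_j|>2\lambda/\alpha$, and $|z_j|\le B_j$ otherwise. Substitute these bounds, together with \eqref{rsc}, \eqref{split} and \eqref{l1sq}, into \eqref{basic}. The coefficient of $m_2$ is $\lambda_{\alpha/2}-\epsilon-4\tau r\ge0$, so
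\[
(\alpha-18\tau k)\|\nu\|_2^2\le B^2/\alpha+2\delta_{S,\epsilon}(\xi)\|\nu\|_2 .
\]
Solving this quadratic inequality completes the proof. \qed

\section{The Critical Radius for Gaussian Designs}

\subsection{A Sharp Phase Transition}

We return to the linear model of Section~\ref{linear}, now with i.i.d.\ $N(0,1)$ entries in $X$ and with $\mathcal{C}=\mathbb{B}_1(R)$. Define
\[
u:=\sqrt{\frac{2\log(p/n)}{n}}\qquad\text{and}\qquad J(Q):=\int_0^Q\frac{2\,dx}{1+\sqrt{1+4x^2}} .
\]
The function $J$ is increasing and strictly concave, with $J(0)=0$, $J'(0)=1$ and $J'(\infty)=0$. Hence, for $t_0>1$, the equation
\[
J(Q)=Q/t_0^2
\]
has a unique positive root $Q^*$. We have $J(Q)>Q/t_0^2$ on $(0,Q^*)$ and $J(Q)<Q/t_0^2$ on $(Q^*,\infty)$. Set $\kappa^*:=Q^*/t_0$.

\begin{theorem}\label{T4}
Let $\rho_\lambda$ be SCAD with $\omega=a>2$, or MCP with $\omega=b>1$. Suppose that $n\to\infty$, $p/n\to\infty$ and $(k+1)u^2\to0$, and that
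\[
\frac{\lambda}{\sigma u}\to A\in(1,\infty)\qquad\text{and}\qquad\frac{ru}{\sigma}\to\kappa\in[0,\infty].
\]
Put $t_0=\omega A$. The following statements hold for every sequence of $k$-sparse targets.
\begin{enumerate}
\item[(a)] If $\kappa<\kappa^*$, then the supremum of $(\|\nu\|_2+u\|\nu\|_1)/\sigma$ over all stationary points tends to zero in probability.
\item[(b)] If $\kappa>\kappa^*$, then w.h.p.\ there is a local minimum in the interior of $\mathbb{B}_1(R)$ with $\|\nu\|_2^2\ge Q^*\sigma^2$.
\end{enumerate}
\end{theorem}

In case (a), the observation following \eqref{cone} allows us to replace $r$ by $o_P(\sigma/u)$. So if $k$ and $\lambda$ also meet the hypotheses of Corollary~\ref{C1}, its error bound holds throughout the subcritical range. Case (b) includes the unconstrained program. The local minimum in its proof puts weight close to $\omega\lambda$ on about $Q^*/(t_0u)^2$ irrelevant variables.

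The threshold depends on the penalty only through the point $\omega\lambda$ at which it becomes flat. As an example, MCP with $b=3$, $p=n^2$ and $\lambda=\sigma\sqrt{2\log(p)/n}$ has $t_0=3\sqrt2$ and $\kappa^*\approx20.6$.

\subsection{Proof of Theorem~\ref{T4}(a)}

For both parts, we condition on $w$ and divide $y$, $\bs$, $\lambda$ and $R$ by $\sigma\|w\|_n$. Since $\|w\|_n\to1$, the limits $A$ and $\kappa$ are unchanged. By rotation invariance, we may then assume that $\sigma=1$ and $w=(1,\dots,1)^T$. We also write $t_0$ for $\omega\lambda/u$, which changes only the $o(1)$ terms. Let $f(x):=x-1-\log x$. The three lemmas of this section are proved in Appendix~\ref{appC}.

\begin{lemma}\label{L1}
For $Q>0$, we have $J(Q)=\min_{0<q<1}\{f(q/Q)-\log(1-q)\}$.
\end{lemma}

With a vector $\nu\in\R^p$ we associate the quantities
\[
Q=\|\nu\|_2^2,\quad W=w-X\nu,\quad\zeta=\frac{X^TW}{n},\quad v=\|W\|_n^2,\quad P=\ip{W}{X\nu}_n,\quad q=1-\frac{\ip{W}{w}_n^2}{v}.
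\]
The next lemma bounds how atypical these can be when $\nu$ is sparse.

\begin{lemma}\label{L2}
Fix $C>1$. There is $h_0>0$ such that, for each fixed $\eta\in(0,1)$, the following hold w.h.p.\ for all sets $U$ with $|U|\le C/u^2$.
\begin{enumerate}
\item[(i)] $\|X_U\|_{\rm op}/\sqrt n\le1+u\sqrt{|U|}+\eta$.
\item[(ii)] Every $\nu$ supported on $U$ with $1/C\le Q\le C$ satisfies $qv\ge h_0$ and
\[
I(U,\nu):=\frac{\|\zeta_U\|_2^2}{v}-\log v+f\Big(\frac qQ\Big)\le u^2|U|+\eta .
\]
\end{enumerate}
\end{lemma}

Now let $\nu$ be the error of a stationary point, and let $T=\operatorname{supp}(\nu)\setminus S$. All estimates below hold w.h.p., uniformly over stationary points.

\medskip\noindent\textbf{Step 1: the error is bounded.} Since $\nabla\Loss(\bt)=-\zeta$, taking $\beta=\bs$ in \eqref{stat} gives
\begin{equation}\label{Plow}
P\ge\sum_{j\in T}|\nu_j|\psi(|\nu_j|)-\lambda\sqrt{kQ},
\end{equation}
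where $\lambda\sqrt k\to0$. By \eqref{cone}, $u\|\nu\|_1\le\kappa+o(1)(1+\sqrt Q)$. Lemma~\ref{L4} in Appendix~\ref{appB} then gives $\|X\nu\|_n^2\ge Q/4-O(1)$. On the other hand, $P\le\|X\nu\|_n-\|X\nu\|_n^2\le\frac12-\frac12\|X\nu\|_n^2$. Comparing with \eqref{Plow} shows that $Q=O(1)$. Consequently,
\[
P\ge-o(1),\qquad u\|\nu_T\|_1\le\kappa+o(1),\qquad v=1-2P-\|X\nu\|_n^2\le1+o(1).
\]

\noindent\textbf{Step 2: the error is sparse.} Moving $\bt_j$ toward zero preserves feasibility. Hence \eqref{stat} and \eqref{flat} give
\begin{equation}\label{coord}
|\zeta_j|\ge\psi(|\nu_j|)\ge\lambda\chi_j\quad(j\in T),\qquad\text{where }\chi_j:=\Big(1-\frac{|\nu_j|}{t_0u}\Big)_+ .
\end{equation}
Fix $A'\in(1,A)$. An index $j\in T$ with $\lambda\chi_j<A'u$ has $|\nu_j|\succsim u$, so there are $O(u^{-2})$ such indices. Suppose that a set $U$ of $\lfloor C/u^2\rfloor$ indices had $|\zeta_j|\ge A'u$. Lemma~\ref{L2}(i) would then give $A'\sqrt C\le1+\sqrt C+o(1)$, which is false for a large constant $C$. Therefore $|T|=O(u^{-2})$.

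\medskip\noindent\textbf{Step 3: the error is small.} Suppose that $Q$ is at least a fixed positive constant. Apply Lemma~\ref{L2}(ii) with $U=S\cup T$. Using \eqref{coord}, $ku^2\to0$ and $\lambda^2/v\ge u^2$, we obtain
\begin{equation}\label{entropy}
f(q/Q)-\log v\le u^2\sum_{j\in T}(1-\chi_j^2)+o(1).
\end{equation}
Define $P_0=u\sum_{j\in T}|\nu_j|\chi_j$ and $\bar Q=\sum_{j\in T}|\nu_j|\min\{|\nu_j|,t_0u\}$. Since $1-\chi_j=\min\{|\nu_j|,t_0u\}/(t_0u)$,
\[
u^2\sum_{j\in T}(1-\chi_j^2)\le\sum_{j\in T}\frac{u|\nu_j|}{t_0}\big((1-\chi_j)+2\chi_j\big)=\frac{\bar Q}{t_0^2}+\frac{2P_0}{t_0}.
\]

We now bound the left side of \eqref{entropy} from below. By \eqref{Plow} and \eqref{coord}, $P\ge P_0-o(1)$. Also $\ip{W}{w}_n=v+P$. This quantity is bounded away from zero because $v\ge h_0$, and it is at most $\sqrt v\le1+o(1)$. Thus $0<q<1$, and
\[
\log(1-q)-\log v=2\log\Big(1+\frac Pv\Big)\ge\frac{2P}{v+P}\ge2P_0-o(1).
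\]
By Lemma~\ref{L1}, the left side of \eqref{entropy} is at least $J(Q)+2P_0-o(1)$. Since $t_0>1$, the terms in $P_0$ may be dropped, leaving
\[
J(Q)\le\bar Q/t_0^2+o(1).
\]
Fix $\kappa'\in(\kappa,\kappa^*)$ and let $Q_1=\min\{Q,t_0\kappa'\}$. Step 1 gives $\bar Q\le Q_1$, so $J(Q_1)\le Q_1/t_0^2+o(1)$. But $Q_1$ lies in a fixed compact subset of $(0,Q^*)$, on which $J(x)-x/t_0^2$ is bounded below by a positive constant. This is a contradiction.

Hence $\|\nu\|_2=o(1)$. By Step 2, we also have $u\|\nu\|_1\le u\sqrt{k+|T|}\,\|\nu\|_2=o(1)$. \qed

\subsection{Proof of Theorem~\ref{T4}(b)}

Since $\kappa>Q^*/t_0$, we can choose $Q>Q^*$ and $t>t_0$ such that
\[
J(Q)<Q/t^2\qquad\text{and}\qquad Q/t<\kappa .
\]
Let $q$ be the minimizer in Lemma~\ref{L1}, and put $s=\lfloor Q/(tu)^2\rfloor$. For a set $T$ of size $s$, let $\theta_T=\sqrt{Q/s}\,\one_T$. Its nonzero entries are at least $tu$, and $u\|\theta_T\|_1\le Q/t$. The penalty is $\mu$-weakly convex with $\mu<1$, and we fix $\alpha\in(\mu,1)$.

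\begin{lemma}\label{L3}
There are a constant $C$ and a sequence $\eta_n\to0$ with the following property. W.h.p., there exist a matrix $X'$ with $\|X-X'\|_F=o(\sqrt n)$ and a set $T\subseteq S^c$ of size $s$ such that, with $\theta=\theta_T$ and $d(\Delta)=u\|\Delta_{T^c}\|_1$:
\begin{enumerate}
\item[(i)] $|\ip{X'\theta}{w}_n-q|+\big|\|X'\theta\|_n^2-q\big|\le\eta_n$;
\item[(ii)] $\|X'\Delta\|_n^2\ge\alpha\|\Delta\|_2^2-Cd(\Delta)^2$ for all $\Delta\perp\theta$;
\item[(iii)] $|\ip{V}{X'\Delta}_n|\le d(\Delta)+\eta_n\|\Delta\|_2$ for all $\Delta\perp\theta$ and $V\in\{X'\theta,\,w-X'\theta\}$.
\end{enumerate}
\end{lemma}

For a small constant $\varrho>0$, consider the compact neighborhood
\[
\mathcal{N}=\big\{\bs+(1+x)\theta+\Delta:\ \Delta\perp\theta,\ \max\{|x|,\|\Delta\|_2,d(\Delta)\}\le\varrho\big\}
\]
of $\bs+\theta$. We show that the objective $\phi$ of \eqref{prog} is larger on the boundary of $\mathcal{N}$ than at its center.

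Write $d=d(\Delta)$. By (i), $\|w-X'\theta\|_n^2=1-q+o(1)$ and $\ip{w-X'\theta}{X'\theta}_n=o(1)$. Expanding the square and using (ii) and (iii), we find that on $\mathcal{N}$,
\[
\|w-(1+x)X'\theta-X'\Delta\|_n^2\ge1-q+qx^2+\alpha\|\Delta\|_2^2-Cd^2-2(1+|x|)d-o(1).
\]
Replacing $X'$ by $X$ changes the norm of each such residual by $o(1)$. The right side is bounded, so the inequality also holds for $X$. For the same reason, $\|w-X\theta\|_n^2=1-q+o(1)$.

Now take $\varrho$ so small that $(1-\varrho)t>t_0$. Then $\rho_\lambda$ is constant near each $(1+x)\theta_j$ with $j\in T$. Weak convexity gives
\[
\rho_\lambda((1+x)\theta_j+\Delta_j)\ge\rho_\lambda(\theta_j)-\frac\mu2\Delta_j^2\quad(j\in T),\qquad
\rho_\lambda(\Delta_j)\ge\lambda|\Delta_j|-\frac\mu2\Delta_j^2\quad(j\notin S\cup T).
\]
On $S$, the penalty changes by at most $\lambda\|\Delta_S\|_1\le\lambda\sqrt k\varrho=o(1)$. Adding the loss and the penalty, we obtain for $\beta\in\mathcal{N}$ that
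\[
\phi(\beta)-\phi(\bs+\theta)\ge\frac q2x^2+\frac{\alpha-\mu}{2}\|\Delta\|_2^2+\Big(A-1-\varrho-\frac{C\varrho}{2}\Big)d-o(1).
\]
For small $\varrho$, all three coefficients are positive. On the boundary of $\mathcal{N}$, one of $|x|$, $\|\Delta\|_2$ and $d$ equals $\varrho$, so the right side is positive for large $n$. The minimizer of $\phi$ over $\mathcal{N}$ is therefore an interior point, and hence a local minimum. Its error satisfies
\[
\|\nu\|_2^2\ge(1-\varrho)^2Q\qquad\text{and}\qquad u\|\nu\|_1\le(1+\varrho)Q/t+\varrho\sqrt Q/t+\varrho .
\]
For small $\varrho$, the first bound exceeds $Q^*$ and the second is less than $\kappa$. The point thus lies in the interior of $\mathbb{B}_1(R)$, as required. \qed

\section{Discussion}

Under RSC, the accuracy of all stationary points is governed by the effective threshold of the penalty and the slack of the constraint. Neither the comparison of $\mu$ with $\alpha$ nor the size of $\|\bs\|_1$ is an obstruction in itself. The side constraint is necessary for SCAD and MCP, and for isotropic Gaussian designs its admissible range is now known to first order.

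Some questions remain. Theorem~\ref{T4} does not treat the critical case $\kappa=\kappa^*$. For correlated designs we give only a sufficient radius. Our construction of a spurious local minimum is not algorithmic, so descent methods may avoid such minima well beyond the critical radius. Finally, we have not addressed the convergence rate of composite gradient descent when $\mu>2\alpha$.

\appendix

\section{Proof of Theorem~\ref{T3}}\label{appA}

We first show that \eqref{basic} captures essentially all of the information in the hypotheses. Suppose that $\nu\ne0$ and $z_j\in\partial\rho_\lambda(\bs_j+\nu_j)$ satisfy
\begin{equation}\label{realize}
\alpha\|\nu\|_2^2-\tau\|\nu\|_1^2<\epsilon\|\nu\|_1-\ip{z}{\nu}.
\end{equation}
Choose a symmetric matrix $\Gamma_0$ with $\Gamma_0\nu=\epsilon\operatorname{sign}(\nu)-z$. Let $\Pi$ be the projection onto $\nu^\perp$, and define
\[
\Gamma=\Gamma_0+M\Pi,\qquad\Loss(\bs+\Delta)=\tfrac12\Delta^T\Gamma\Delta-\epsilon\ip{\operatorname{sign}(\nu)}{\Delta}.
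\]
Then $\|\nabla\Loss(\bs)\|_\infty\le\epsilon$ and $\nabla\Loss(\bs+\nu)+z=0$.

The function $\Delta^T\Gamma_0\Delta-\alpha\|\Delta\|_2^2+\tau\|\Delta\|_1^2$ is continuous and homogeneous of degree two, and by \eqref{realize} it is positive at $\pm\nu$. By compactness of the sphere, adding $M\|\Pi\Delta\|_2^2$ makes it positive at every $\Delta\neq0$ once $M$ is large. The loss is then admissible, and $\bs+\nu$ is stationary whenever it is feasible. If the right side of \eqref{realize} is positive, the same argument gives $\Gamma\succ0$ for large $M$.

\medskip\noindent\textbf{(a):} Take $T\subseteq S^c$ of size $m=\lfloor r/t\rfloor$, and set $\nu=t\one_T$ and $z_j=\psi(t)$ on $T$. The point $\bs+\nu$ is feasible. Condition \eqref{realize} reads $\alpha t+\psi(t)<\epsilon+\tau mt$, which holds because $mt>r-t$. The error bounds follow from $mt\ge r/2$.

If $\rho_\lambda$ is constant near $t$, the right side of \eqref{realize} equals $\epsilon\|\nu\|_1>0$. Since $\nu_{T^c}=0$, the compactness argument gives $\Delta^T\Gamma\Delta>\mu\|\Delta_{T^c}\|_2^2$ for all $\Delta\ne0$ when $M$ is large. If $\rho_\lambda$ is also $\mu$-weakly convex, the objective is strictly convex near $\bs+\nu$, so this point is a strict local minimum.

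\medskip\noindent\textbf{(b):} Take $\bs=D\one_S$ and $\bs+\nu=\frac{Dk}{p-k}\one_{S^c}$, which have the same $\ell_1$-norm. Choose $z_j=\lambda$ on $S$, so that $\ip{z}{\nu}\le0$. The right side of \eqref{realize} is positive, while its left side equals $D^2k\big(\frac{\alpha p}{p-k}-4\tau k\big)<0$.

\medskip\noindent\textbf{(c):} Take $\bs=\frac{\lambda+\epsilon}{\alpha}\one_S$ and $\Loss(\bs+\Delta)=\frac\alpha2\|\Delta\|_2^2+\epsilon\ip{\one_S}{\Delta}$. Then $\nabla\Loss(0)=-\lambda\one_S$, so $0$ is stationary. \qed

\section{Proofs for Section~\ref{linear}}\label{appB}

\subsection{Gaussian Tools}

We use two standard facts (Gordon, 1988; Ledoux and Talagrand, 1991).
\begin{itemize}
\item A $1$-Lipschitz function of a standard Gaussian vector deviates from its mean, or from its median, by more than $x$ in a given direction with probability at most $e^{-x^2/2}$.
\item Let $G$ be an $n\times m$ standard Gaussian matrix, $K$ a subset of the unit sphere, and $g\sim N(0,I_m)$. Then $\E\|G\|_{\rm op}\le\sqrt n+\sqrt m$ and $\E\inf_{x\in K}\|Gx\|_2\ge\sqrt{n-1}-\E\sup_{x\in K}\ip{g}{x}$.
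\end{itemize}
A standard normal variable $Z$ satisfies $\E(|Z|-x)_+^2\le e^{-x^2/2}$ for $x\ge0$. Hence, if each $\xi_j\sim N(0,\varsigma^2)$, with arbitrary dependence, then
\begin{equation}\label{Edelta}
\E\,\delta_{T,\epsilon}(\xi)^2\le\varsigma^2\big(|T|+p\,e^{-\epsilon^2/(2\varsigma^2)}\big).
\end{equation}
The following lemma is a variant of the bound of Raskutti, Wainwright and Yu (2010).

\begin{lemma}\label{L4}
Let $X$ be as in Corollary~\ref{C1}, with $p\ge n$, and fix $\alpha<\alpha_0$. There is $C=C(\alpha,\alpha_0)$ such that, for any fixed set $T$ with $|T|=o(n)$, w.h.p.
\[
\|X\Delta\|_n^2\ge\alpha\|\Delta\|_2^2-C\,\frac{\log(ep/n)}{n}\|\Delta_{T^c}\|_1^2\qquad\text{for all }\Delta .
\]
\end{lemma}

\begin{proof}
For a small constant $c>0$, put $x^2=2\log(p/(cn))$ and $L=\sqrt{cn}/x$. Let
\[
K=\{\Sigma^{1/2}\Delta:\ \|\Sigma^{1/2}\Delta\|_2=1,\ \|\Delta_{T^c}\|_1\le L\}.
\]
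Apply \eqref{split} and \eqref{Edelta} to $\Sigma^{1/2}g$ at level $x$. For large $n$, this bounds the expected supremum over $K$ by $\sqrt{cn}+\sqrt{2cn/\alpha_0}$. If $c$ is small enough, the two facts above give, w.h.p., $\|X\Delta\|_n^2\ge(\alpha/\alpha_0)\|\Sigma^{1/2}\Delta\|_2^2\ge\alpha\|\Delta\|_2^2$ whenever $\|\Delta_{T^c}\|_1\le L\|\Sigma^{1/2}\Delta\|_2$. For every other $\Delta$, we have $\alpha\|\Delta\|_2^2\le\|\Delta_{T^c}\|_1^2/L^2$. Finally, $L^{-2}\le C\log(ep/n)/n$.
\end{proof}

\subsection{Proof of Corollary~\ref{C1}}

Choose $\alpha<\alpha_0$ so close to $\alpha_0$ that $\alpha>\alpha_0/(1+\eta)$, $2/\alpha\le3/\alpha_0$ and $A_0\min\{1,\omega\alpha/2\}>1$. Lemma~\ref{L4} gives \eqref{rsc} with $\tau=C\log(ep/n)/n$, and $\tau k\to0$.

Given $w$, each $\xi_j$ is $N(0,\sigma^2\|w\|_n^2/n)$. Take $\epsilon=\sigma\|w\|_n\sqrt{2\log(p/k)/n}$. Then \eqref{Edelta} gives $\delta_{S,\epsilon}(\xi)=O_P(\sigma\sqrt{k/n})$. By \eqref{flat}, $\epsilon+4\tau r\le\lambda_{\alpha/2}$ w.h.p.\ when $c$ is small. Since $B^2\le\lambda^2k_w$, the claim follows from Theorem~\ref{T2}. \qed

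\subsection{Proof of Proposition~\ref{P1}}

Let $x=\sqrt{2\log(8p)}\ge2$. For a nonempty set $U$, let $d_U(w)$ be the Euclidean distance from $w$ to
\[
K_U=\{w':\ X_U^Tw'=0,\ \|X^Tw'\|_\infty\le x\sqrt n\}.
\]
The projection of $w$ onto the orthogonal complement of the columns of $X_U$ lies in $K_U$ with probability at least $3/4$. It is within $2\sqrt{|U|}$ of $w$ with probability at least $3/4$. So the median of $d_U$ is at most $2\sqrt{|U|}$, and concentration gives $\Prob(d_U>3x\sqrt{|U|})\le(8p)^{-2|U|}$. By a union bound, with probability at least $1-1/p$ we have, for all $U$ and all $\nu$,
\[
\sigma\ip{w}{X\nu}_n\le3\epsilon_0\sqrt{|U|}\,\|X\nu\|_n+\epsilon_0\|\nu_{U^c}\|_1
\le\tfrac12\|X\nu\|_n^2+\tfrac92\epsilon_0^2|U|+\epsilon_0\|\nu_{U^c}\|_1 .
\]

For a stationary point, put $N=\|\nu\|_2$, $t_1=\omega\lambda/2$ and $U=S\cup\{j:|\nu_j|>t_1\}$. Then $|U|\le k+N^2/t_1^2$, and $\psi\ge\lambda/2$ on $(0,t_1]$ by \eqref{flat}. Using $\epsilon_0\le\lambda/4$ and $t_1\ge6\epsilon_0/\sqrt\alpha$ in \eqref{basic}, we obtain
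\[
\tfrac12\|X\nu\|_n^2+\tfrac\lambda4\|\nu_{U^c}\|_1\le\lambda\sqrt kN+\tfrac92\epsilon_0^2k+\tfrac\alpha8N^2 .
\]
Next, $\|\nu_{S^c}\|_1\le\|\nu_{U^c}\|_1+N^2/t_1$ and $16\tau r\le\min\{\lambda,\alpha t_1\}$. Hence \eqref{rsc} and \eqref{l1sq} give $\|X\nu\|_n^2\ge\frac\alpha2N^2-\frac\lambda4\|\nu_{U^c}\|_1$. It follows that $\frac\alpha8N^2\le\lambda\sqrt kN+\frac92\epsilon_0^2k$. Therefore $N\le8\lambda\sqrt k/\alpha+6\epsilon_0\sqrt{k/\alpha}\le10\lambda\sqrt k/\alpha$. \qed

\medskip\noindent\textbf{Optimality of the order:} Let $n=p$ be even and $\bs=0$. Let $X^TX/n$ be block diagonal, with $2\times2$ blocks having diagonal entries $1$ and off-diagonal entries $1-\alpha$. Then \eqref{rsc} holds with $\tau=0$, and the objective separates over the blocks. In each block, the least squares coefficients are
\[
\frac{\sigma}{\sqrt{2n}}\Big(\pm\frac{Z_1}{\sqrt\alpha}+\frac{Z_2}{\sqrt{2-\alpha}}\Big),
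\]
with independent standard normal $Z_1$ and $Z_2$. Suppose that $\omega\lambda\le\frac\sigma2\sqrt{\log p/(\alpha n)}$. On the event $\{Z_1>\sqrt{(\log p)/2}+1,\ |Z_2|\le1\}$, both coefficients exceed $\omega\lambda$ in magnitude, so they form a local minimum for that block. This event has probability $p^{-1/4-o(1)}$, independently across blocks. For large $R$, there is thus w.h.p.\ a local minimum with $\|\nu\|_2^2\ge p^{3/4-o(1)}\omega^2\lambda^2$.

\section{Auxiliary Results for Theorem~\ref{T4}}\label{appC}

\subsection{Proof of Lemma~\ref{L1}}

The objective is strictly convex in $q$ and diverges at both endpoints. Its minimizer solves $Q=q(1-q)/(1-2q)$. Substituting $1-2q=e^{-2x}$ gives $2Q=\sinh2x$, and the minimum value becomes $2x-\tanh x$. This value tends to zero as $Q\to0$. Its derivative with respect to $Q$ is $2/(1+\cosh2x)=J'(Q)$. \qed

\subsection{Proof of Lemma~\ref{L2}}

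We have $C/u^2=o(n)$. Uniformly in $m\le C/u^2$, the number of sets of size $m$ is therefore at most
\begin{equation}\label{count}
\exp\{m\log(p/n)+m\log(en/m)\}=\exp\{nu^2m/2+o(n)\}.
\end{equation}
Part (i) follows from the bound on $\E\|G\|_{\rm op}$, concentration and a union bound.

For (ii), put $g=\ip{X\nu}{w}_n$ and $h=\|X\nu-gw\|_n^2$. Let $\zeta^\perp$ be the projection of $\zeta_U$ onto $\nu^\perp$. Recall that $w=W+X\nu$. The components of $W$ and $-X\nu$ orthogonal to $w$ agree, which gives $h=qv$. The components of $w$ and $X\nu$ orthogonal to $W$ agree, which gives $q=g^2+h-P^2/v$. Also $\|\zeta_U\|_2^2=\|\zeta^\perp\|_2^2+P^2/Q$. These three identities yield
\[
I(U,\nu)=\frac{\|\zeta^\perp\|_2^2}{v}+\frac{g^2}{Q}+f\Big(\frac hQ\Big).
\]

Fix $U$ and $\nu$. The restriction of $X$ to $\nu^\perp$ is independent of $X\nu$. Hence $n\|\zeta^\perp\|_2^2/v$, $ng^2/Q$ and $nh/Q$ are independent chi-square variables with $|U|-1$, $1$ and $n-1$ degrees of freedom. By Stirling's formula, the density of $h/Q$ is $O(\sqrt n)\,x^{-3/2}e^{-nf(x)/2}$. For any fixed $\vartheta\in(0,1)$, it follows that
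\[
\E\exp\{\vartheta nI(U,\nu)/2\}=(1-\vartheta)^{-|U|/2}\,O(\sqrt n)=e^{o(n)} .
\]

For fixed $\eta'>0$, the annulus $\{\nu\in\R^U:1/C\le Q\le C\}$ has an $\eta'$-net of size $e^{o(n)}$. By Markov's inequality and \eqref{count}, w.h.p.\ we have $\vartheta I(U,\nu)\le u^2|U|+\eta'$ at all net points, for all $U$. Take $\vartheta$ close to $1$ and $\eta'$ small. Then $f(h/Q)\le C+1$ at the net points, so $h\ge2h_0$ there for some $h_0=h_0(C)>0$.

By (i), the quantities $Q$, $g$, $h$, $v$ and $\zeta^\perp$ are bounded and Lipschitz on the annulus, with constants depending only on $C$. For small $\eta'$, we thus have $v\ge h\ge h_0$ on the whole annulus. So $I(U,\cdot)$ is also Lipschitz there, with a constant depending only on $C$. Taking $\eta'$ and $1-\vartheta$ small enough proves (ii). \qed

\subsection{Proof of Lemma~\ref{L3}}

We have $s\to\infty$ and $s=o(n)$. Choose $s$ disjoint blocks in $S^c$, each of size $M=\lfloor(p-k)/s\rfloor$, so that $M\ge p/n$ for large $n$. We consider only the $M^s$ sets $T$ that contain one index from each block. Put $h=q(1-q)$. By the choice of $q$,
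\[
J(Q)=q^2/Q+f(h/Q).
\]

\noindent\textbf{A planted model:} Let $\Prob_T$ be the law under which $X\theta_T\sim N(qw,hI_n)$, while the restriction of $X$ to $\theta_T^\perp$ is independent and standard Gaussian. Call $X$ \emph{good for $T$} if (i)--(iii) hold with $X'=X$.

Under $\Prob_T$, property (i) follows from the law of large numbers, since $q^2+h=q$. Property (ii) follows from Lemma~\ref{L4}. For (iii), condition on $X\theta_T$. By (i), both choices of $V$ satisfy $\|V\|_n^2\le q_1$ for a constant $q_1<1$. On $\theta_T^\perp$, the functional $\Delta\mapsto\ip{V}{X\Delta}_n$ has the law of $\ip{\xi'}{\Delta}$, where $\xi'\sim N(0,\|V\|_n^2I/n)$. By \eqref{Edelta},
\[
\E\,\delta_{T,u}(\xi')^2\le s/n+(p/n)^{1-1/q_1}\to0,
\]
so (iii) follows from \eqref{split}. Hence $\Prob_T(X\text{ is good for }T)\to1$ for a suitable sequence $\eta_n\to0$.

\medskip\noindent\textbf{A truncated second moment:} For $U\subseteq T$, let $L_U$ be the density of $X_U$ under $\Prob_T$ with respect to the standard Gaussian law. By symmetry, $L_U$ does not depend on the choice of $T\supseteq U$. Moreover, $L_T=d\Prob_T/d\Prob$.

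Put $\pi=|U|/s$. The two laws of $X_U$ differ only in the vector $X\one_U/\sqrt{|U|}$. Under $\Prob_T$, its entries are i.i.d.\ $N(q\sqrt{\pi/Q},\,1-\pi+\pi h/Q)$. Since $f$ is convex and $f(1)=0$,
\[
\E_T\log L_U=\frac n2\Big\{\frac{\pi q^2}{Q}+f\Big(1-\pi+\frac{\pi h}{Q}\Big)\Big\}\le\frac n2\,\pi J(Q).
\]
Furthermore, $\log L_U$ is a sum of $n$ i.i.d.\ quadratic polynomials in a Gaussian variable, with coefficients bounded uniformly in $\pi$. Fix $\eta>0$. Let $G_T$ be the event that $X$ is good for $T$ and that
\begin{equation}\label{trunc}
\log L_U\le\frac{n|U|}{2s}J(Q)+\eta n\qquad\text{for all }U\subseteq T .
\end{equation}
Bernstein's inequality and a union bound over the $2^s=e^{o(n)}$ subsets give $\Prob_T(G_T)\ge1/2$ for large $n$.

Under the original law $\Prob$, set $Z=M^{-s}\sum_TL_T1_{G_T}$, so that $\E Z\ge1/2$. Consider two sets with $T\cap T'=U$. Under $\Prob_T$, the columns in $T'\setminus T$ are standard Gaussian and independent of $X_T$, so $\E_T[L_{T'}\mid X_T]=L_U$. Keeping only the condition in \eqref{trunc} for this $U$, we obtain
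\[
\E[L_T1_{G_T}L_{T'}1_{G_{T'}}]\le\exp\Big\{\frac{n|U|}{2s}J(Q)+\eta n\Big\}\le M^{|U|}e^{\eta n}.
\]
The last step uses $\log M\ge nu^2/2$ and $su^2\to Q/t^2>J(Q)$. Given $T$ and $U$, there are at most $M^{s-|U|}$ choices of $T'$. Therefore $\E Z^2\le2^se^{\eta n}$, and
\[
\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge2^{-s-2}e^{-\eta n}.
\]

\noindent\textbf{Concentration:} Let $\mathcal{G}$ be the set of matrices that are good for some $T$. This set does not depend on $\eta$, and it contains $\{Z>0\}$. Since $\eta$ was arbitrary, $\Prob(\mathcal{G})=e^{-o(n)}$. The Frobenius distance $F$ from $X$ to $\mathcal{G}$ is $1$-Lipschitz, so
\[
\Prob(\mathcal{G})\le\Prob(F=0)\le e^{-(\E F)^2/2}.
\]
Thus $\E F=o(\sqrt n)$, and Markov's inequality completes the proof. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item P.~C. Bellec, G.~Lecu\'e and A.~B. Tsybakov. Slope meets Lasso: Improved oracle bounds and optimality. \emph{Annals of Statistics}, 46, 2018.
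\item A.~Elsener and S.~van de Geer. Sharp oracle inequalities for stationary points of nonconvex penalized M-estimators. arXiv:1802.09733, 2018.
\item J.~Fan and R.~Li. Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{Journal of the American Statistical Association}, 96, 2001.
\item L.~Feng and C.-H. Zhang. Sorted concave penalized regression. \emph{Annals of Statistics}, 47, 2019.
\item A.~M. Frieze. On the independence number of random graphs. \emph{Discrete Mathematics}, 81, 1990.
\item D.~Gamarnik and I.~Zadik. Sparse high-dimensional linear regression. Estimating squared error and a phase transition. \emph{Annals of Statistics}, 50, 2022.
\item Y.~Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}. Springer, 1988.
\item Y.~Guo, S.~Ghosh, H.~Weng and A.~Maleki. A note on the minimax risk of sparse linear regression. arXiv:2405.05344, 2024.
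\item M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\item P.~Loh and M.~J. Wainwright. Regularized $M$-estimators with nonconvexity: Statistical and algorithmic theory for local optima. \emph{Journal of Machine Learning Research}, 16, 2015. arXiv:1305.2436.
\item P.~Loh and M.~J. Wainwright. Support recovery without incoherence: A case for nonconvex regularization. \emph{Annals of Statistics}, 45, 2017.
\item A.~Maillard, G.~Ben Arous and G.~Biroli. Landscape complexity for the empirical risk of generalized linear models. In \emph{Mathematical and Scientific Machine Learning}, 2020.
\item A.~Montanari and B.~Saeed. Topological trivialization in non-convex empirical risk minimization. arXiv:2602.14969, 2026.
\item G.~Raskutti, M.~J. Wainwright and B.~Yu. Restricted eigenvalue properties for correlated Gaussian designs. \emph{Journal of Machine Learning Research}, 11, 2010.
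\item W.~Su and E.~Cand\`es. SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{Annals of Statistics}, 44, 2016.
\item T.~Sun and C.-H. Zhang. Sparse matrix inversion with scaled Lasso. \emph{Journal of Machine Learning Research}, 14, 2013.
\item R.~Venkataramanan, S.~Tatikonda and A.~Barron. Sparse regression codes. arXiv:1911.00771, 2019.
\item L.~Wang, Y.~Kim and R.~Li. Calibrating nonconvex penalized regression in ultra-high dimension. \emph{Annals of Statistics}, 41, 2013.
\item C.-H. Zhang. Nearly unbiased variable selection under minimax concave penalty. \emph{Annals of Statistics}, 38, 2010.
\item C.-H. Zhang and T.~Zhang. A general theory of concave regularization for high-dimensional sparse estimation problems. \emph{Statistical Science}, 27, 2012.
\end{list}

\end{document}
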